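# Minimal surface entropy and volume of hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** In 2022, Calegari–Marques–Neves attached to each riemannian metric on a closed hyperbolic 3-manifold an entropy which counts nearly Fuchsian surfaces by area. Its analogy with volume entropy raises the question of whether, as in the theorem of Besson–Courtois–Gallot, the hyperbolic metric is extremal among metrics of the same volume. We show that it is not, even locally, and that at fixed volume the entropy takes every positive value. We then prove that the hyperbolic metric solves a max-min problem instead. When equidistributed surfaces are counted, the infimum of the entropy at fixed volume over any conformal class is at most the hyperbolic value, with equality only for the hyperbolic class. No curvature hypothesis is made. The proof combines convex duality with a barycentre map defined on families of half-spaces.

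## 1 - Introduction.

**1.1 - Entropy and volume.** In [7], Calegari–Marques–Neves introduced a two-dimensional counterpart of the growth rate of closed geodesics. Let $M:=\Gamma\backslash\mathbb H^3$ be a closed, oriented hyperbolic 3-manifold, with metric $h_0$ and volume $V_0$. For $\varepsilon>0$, let $\mathrm{QF}(\varepsilon)$ be the set of conjugacy classes of closed, orientable surface subgroups $\Pi\subseteq\Gamma$ whose limit sets are $(1+\varepsilon)$-quasicircles. Given a smooth metric $h$ on $M$, let $\mathrm{Area}_h(\Pi)$ be the infimum of the $h$-areas of smooth maps from a closed surface into $M$ which induce an isomorphism onto $\Pi$. The *minimal surface entropy* of $h$ is

$$\mathrm{Ent}(h):=\lim_{\varepsilon\to0}\liminf_{L\to\infty}\frac{\log\#\{\Pi\in\mathrm{QF}(\varepsilon)\mid \mathrm{Area}_h(\Pi)\leqslant4\pi(L-1)\}}{L\log L}.\tag{1.1}$$

They prove that $\mathrm{Ent}(h_0)=2$, and that the hyperbolic metric is the only minimizer among metrics of sectional curvature at most $-1$.

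Volume entropy has the same property. For volume entropy, however, no curvature bound is needed: Besson–Courtois–Gallot show in [4] that $h_0$ minimizes it among all metrics of volume $V_0$. The comparison of the two entropies made in [7] thus raises the question of whether $h_0$ also extremizes $\mathrm{Ent}$ at fixed volume. Our first result answers this in the negative.

**Theorem 1.1.1**

*For every closed, oriented hyperbolic 3-manifold $M$,*

*(1) every $C^\infty$ neighbourhood of $h_0$ contains a metric $h$ of volume $V_0$ with $\mathrm{Ent}(h)<2$; and*

*(2) over the set of metrics of volume $V_0$, $\mathrm{Ent}$ takes every value in $]0,\infty[$.*

In particular, the analogue of the Besson–Courtois–Gallot inequality fails for negatively curved metrics with pinching arbitrarily close to $1$.

**1.2 - Conformal classes.** Volume and entropy nevertheless characterize the hyperbolic metric. For small $\varepsilon$, each $\Pi\in\mathrm{QF}(\varepsilon)$ is represented by a unique $h_0$-minimal surface. Its normalized area defines a probability measure $\mu_\Pi$ on the bundle $\mathrm{Gr}(M)$ of tangent planes. Fix a distance inducing the weak topology on such measures, and let $\mathrm{QF}_{\mathrm{eq}}(\varepsilon)$ consist of those $\Pi\in\mathrm{QF}(\varepsilon)$ for which $\mu_\Pi$ is $\varepsilon$-close to the Lebesgue probability measure. Following Lowe–Neves [16], we define the *equidistributed entropy* $\mathrm{Ent}_{\mathrm{eq}}$ by using $\mathrm{QF}_{\mathrm{eq}}(\varepsilon)$ in (1.1). It equals $\mathrm{Ent}$ whenever $M$ contains no closed, immersed, totally geodesic surface.

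For a conformal class $c$ on $M$, we denote

$$\mathrm Y(c):=\inf\{\mathrm{Ent}_{\mathrm{eq}}(h)\mid h\in c,\ \mathrm{Vol}(h)=V_0\}.\tag{1.2}$$

Our main result is the following.

**Theorem 1.2.1, Max-min rigidity**

*For every conformal class $c$ on $M$,*

$$\mathrm Y(c)\leqslant2,\tag{1.3}$$

*and equality holds exactly when $c$ contains a hyperbolic metric. In that case, this metric is the only one at which the infimum is attained.*

Every non-hyperbolic conformal class therefore contains a metric of volume $V_0$ with equidistributed entropy less than $2$. In this respect, minimal surface entropy resembles the total scalar curvature functional, with $\mathrm Y(c)$ in the role of the Yamabe constant.

We prove (1.3) in a quantitative form. Given a linear map $B$ between 3-dimensional euclidean spaces, let $\|B\|_1$ be the sum of its singular values. The quantity

$$\mathrm I(c):=\inf_F\frac1{V_0}\int_M\Big(\frac{\|dF\|_1}{3}\Big)^3d\mathrm{Vol}_h,\tag{1.4}$$

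where $F:(M,h)\to(M,h_0)$ ranges over smooth maps homotopic to the identity, does not depend on $h\in c$.

**Theorem 1.2.2**

*For every conformal class $c$ on $M$,*

$$\mathrm Y(c)\leqslant2\,\mathrm I(c)^{-1/3}.\tag{1.5}$$

*Furthermore, $\mathrm I(c)\geqslant1$, and if $\mathrm I(c)=1$, then $c$ contains a hyperbolic metric.*

The closest earlier results on this entropy assume curvature bounds. Besides [7], Lowe–Neves show in [16] that $h_0$ maximizes $\mathrm{Ent}_{\mathrm{eq}}$ among metrics of scalar curvature at least $-6$, and Marques–Neves relate minimal surface entropy to the Liouville entropy of negatively curved metrics in [17]. The last sentence of Theorem 1.2.1 follows from the argument used by Katok for geodesics in [12], and we claim no novelty for it. Our contribution concerns all the other conformal classes. In positive curvature, a related contrast between conformal and non-conformal deformations was found by Ambrozio–Montezuma in [2] for the two-systole of $\mathbb{RP}^3$.

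**1.3 - Structure of the paper.**

**A -** In Section 2, we express both entropies in terms of least area per unit of Euler characteristic, and we replace surfaces by separating sets.

**B -** In Section 3, we prove Theorem 1.1.1. The local statement uses calibrations built from divergence-free tensors.

**C -** In Section 4, we take limits of equidistributed surfaces to obtain families of half-spaces. We then turn each such family into a self-map of $M$ with a sharp derivative bound.

**D -** In Section 5, we deduce Theorems 1.2.1 and 1.2.2 by convex duality.

## 2 - Nearly Fuchsian surfaces.

**2.1 - Overview.** We first state the results on surface subgroups that we use. Metric quantities refer to $h_0$ unless otherwise indicated, and we write $M_\Pi:=\Pi\backslash\mathbb H^3$.

**Theorem 2.1.1, Uhlenbeck [22], Seppi [21]**

*There is a function $\delta=\delta(\varepsilon)$, tending to $0$ with $\varepsilon$, with the following property. For small $\varepsilon$ and all $\Pi\in\mathrm{QF}(\varepsilon)$, $M_\Pi$ contains a unique closed minimal surface $S_\Pi$. Its principal curvatures are $\pm\tanh\beta$ for some function $0\leqslant\beta\leqslant\delta$, and its normal exponential map is a diffeomorphism from $S_\Pi\times\mathbb R$ onto $M_\Pi$.*

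We always take $\varepsilon$ so small that $\delta\leqslant1/100$. The signed distance $t$ to $S_\Pi$ is smooth, and

$$\mathrm{Hess}(t)\text{ has eigenvalues }0,\ \tanh(t+\beta),\ \tanh(t-\beta).\tag{2.1}$$

By the Gauss–Bonnet theorem, $\mathrm{Area}(S_\Pi)/2\pi|\chi(\Pi)|$ tends uniformly to $1$ as $\varepsilon$ tends to $0$. The normal flow has jacobian $\cosh(t+\beta)\cosh(t-\beta)/\cosh^2\beta\geqslant1$. Projection onto $S_\Pi$ therefore does not increase area, and $\mathrm{Area}_{h_0}(\Pi)=\mathrm{Area}(S_\Pi)$.

The next result rests on the construction [10] of Kahn–Marković and on Ratner's theorem [19].

**Theorem 2.1.2, Lowe–Neves [16], Al Assal [1]**

*$\mathrm{QF}_{\mathrm{eq}}(\varepsilon)$ is non-empty for all $\varepsilon>0$. If $M$ contains no closed, immersed, totally geodesic surface, then $\mu_{\Pi_m}$ converges to the Lebesgue measure whenever $\Pi_m\in\mathrm{QF}(\varepsilon_m)$ and $\varepsilon_m\to0$.*

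**Theorem 2.1.3, Kahn–Marković [11], Müller–Puchta [18]**

*For some $C$, $\Gamma$ has at most $(Cg)^{2g}$ conjugacy classes of surface subgroups of genus at most $g$. The number of subgroups of index $n$ in a closed, orientable surface group of genus $g\geqslant2$ is asymptotic to $2n(n!)^{2g-2}$.*

**2.2 - Area ratios.** We define

$$A(h):=\lim_{\varepsilon\to0}\ \inf_{\Pi\in\mathrm{QF}(\varepsilon)}\frac{\mathrm{Area}_h(\Pi)}{2\pi|\chi(\Pi)|},\qquad V(h):=\frac{\mathrm{Vol}(h)}{V_0},\tag{2.2}$$

and we define $A_{\mathrm{eq}}(h)\geqslant A(h)$ in the same way using $\mathrm{QF}_{\mathrm{eq}}(\varepsilon)$. Both ratios equal $1$ at $h_0$. They are monotone and homogeneous of degree $1$ in $h$, hence positive, finite and $C^0$-continuous. By Theorem 2.1.2, they coincide in the absence of closed, totally geodesic surfaces.

The covering argument below is that of [7].

**Lemma 2.2.1**

*For every $h$, $\mathrm{Ent}(h)=2/A(h)$ and $\mathrm{Ent}_{\mathrm{eq}}(h)=2/A_{\mathrm{eq}}(h)$.*

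**Proof:** Let $A_\varepsilon$ be the infimum in (2.2). Each class counted in (1.1) has genus at most $1+(L-1)/A_\varepsilon$. By Theorem 2.1.3, the lower limit in (1.1) is at most $2/A_\varepsilon$.

Conversely, fix $\Pi\in\mathrm{QF}(\varepsilon)$ of genus $g$, and write $\mathrm{Area}_h(\Pi)=4\pi r(g-1)$. Its subgroups of index $n:=\lfloor(L-1)/r(g-1)\rfloor$ lie in $\mathrm{QF}(\varepsilon)$ and have area at most $4\pi(L-1)$. An element of $\Gamma$ conjugating one of them to another belongs to the stabilizer $\Pi'$ of the limit set, which contains $\Pi$ with finite index. Each conjugacy class thus contains at most $n[\Pi':\Pi]$ of them. By Theorem 2.1.3, the lower limit is at least $2/r$. This proves the first identity.

Since $\mu_\Pi$ is unchanged on passing to a subgroup of finite index, the same argument gives the second. $\square$

The multiple of $h$ of volume $V_0$ therefore has entropies

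$$2V(h)^{2/3}/A(h)\qquad\text{and}\qquad2V(h)^{2/3}/A_{\mathrm{eq}}(h).\tag{2.3}$$

**Lemma 2.2.2**

*For every smooth, positive function $\phi$,*

$$A_{\mathrm{eq}}(\phi h_0)\leqslant\frac1{V_0}\int_M\phi\,d\mathrm{Vol}\leqslant V(\phi h_0)^{2/3}.\tag{2.4}$$

*The second inequality is strict unless $\phi$ is constant.*

**Proof:** For the first inequality, use the surfaces $S_\Pi$ as competitors and apply equidistribution. The second is Hölder's inequality, as the volume form of $\phi h_0$ is $\phi^{3/2}d\mathrm{Vol}$. $\square$

**2.3 - Separating sets.** Let $H:=\{t>0\}\subseteq M_\Pi$.

**Lemma 2.3.1**

*Let $f:S_\Pi\to M_\Pi$ be a smooth homotopy equivalence. There is a set $W\subseteq M_\Pi$ of finite perimeter, equal to $H$ outside a compact set, such that*

*(1) for every metric on $M_\Pi$, the perimeter measure of $W$ is at most the push-forward of the area measure of $f$; and*

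*(2) $\mathrm{Vol}(W\triangle H)\leqslant\mathrm{Area}(f)+\mathrm{Area}(S_\Pi)$.*

**Proof:** With a suitable orientation, the integral cycle defined by $f$ is homologous to $\partial H$. It is thus the boundary of the current given by an integer-valued function $w$ of bounded variation which equals $1_H$ outside a compact set. Set $W:=\{w\geqslant1\}$. The coarea formula gives (1).

The vector field $Y:=\tanh(t)\nabla t$ has norm at most $1$. By (2.1), and since $\cosh^2\beta\leqslant2$,

$$\mathrm{div}(Y)=\frac1{\cosh^2t}+\frac{2\sinh^2t}{\sinh^2t+\cosh^2\beta}\geqslant1.$$

The volume of the relatively compact set $W\triangle H$ is therefore at most its perimeter, and (2) follows from (1). $\square$

## 3 - Metrics of small entropy.

**3.1 - Overview.** By (2.3), we need metrics of small volume in which every nearly Fuchsian surface has large area. We give two constructions.

**Theorem 3.1.1**

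*There is a smooth path $(h_s)$ of metrics through $h_0$ such that $A(h_s)\geqslant1$ and $V(h_s)<1$ for all small $s\neq0$.*

**Theorem 3.1.2**

*For every $R>0$, there is a metric $h$ such that $A(h)\geqslant R$ and $V(h)\leqslant1$.*

Their proofs occupy Sections 3.2 and 3.3 respectively.

**3.2 - Divergence-free tensors.** Given a smooth field $T$ of positive-definite, symmetric endomorphisms of $TM$, define

$$h_T:=\det(T)\,h_0(T^{-1}\cdot,T^{-1}\cdot).\tag{3.1}$$

Diagonalizing $T$ shows that the volume form of $h_T$ is $\det(T)^{1/2}d\mathrm{Vol}$. It also shows that, on a plane with $h_0$-unit normal $\nu$, the area form of $h_T$ is $|T\nu|$ times that of $h_0$.

**Lemma 3.2.1**

*If $T$ is divergence-free, then there is $C$ such that, for all $\Pi\in\mathrm{QF}(\varepsilon)$,*

$$\mathrm{Area}_{h_T}(\Pi)\geqslant\int_{S_\Pi}\langle T\nu,\nu\rangle\,d\mathrm{Area}-C\delta^2\mathrm{Area}(S_\Pi).\tag{3.2}$$

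**Proof:** Let $\alpha$ be the contraction of the volume form of $M_\Pi$ with $T\nabla t$. On a plane with unit normal $\nu$, it has density $\langle T\nu,\nabla t\rangle$, so its $h_T$-norm is at most $1$. Since $T$ is divergence-free, $d\alpha=\langle T,\mathrm{Hess}(t)\rangle\,d\mathrm{Vol}$. With $f$ and $W$ as in Lemma 2.3.1, Stokes' theorem gives

$$\mathrm{Area}_{h_T}(f)\geqslant\int_{S_\Pi}\langle T\nu,\nu\rangle\,d\mathrm{Area}+\int_{M_\Pi}(1_H-1_W)\langle T,\mathrm{Hess}(t)\rangle\,d\mathrm{Vol}.$$

The function $1_H-1_W$ has the sign of $t$ wherever it is non-zero. By (2.1) and the positivity of $T$, so does $\langle T,\mathrm{Hess}(t)\rangle$ when $|t|>\delta$. The remaining slab has volume $O(\delta)\mathrm{Area}(S_\Pi)$, and the integrand there is $O(\delta)$. This proves (3.2). $\square$

Call a symmetric 2-tensor *transverse-traceless* when its trace and divergence vanish.

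**Lemma 3.2.2**

*There are a smooth, non-zero, transverse-traceless tensor $b$ and a constant $C$ such that, for all $\Pi\in\mathrm{QF}(\varepsilon)$,*

$$\Big|\int_{S_\Pi}b(\nu,\nu)\,d\mathrm{Area}\Big|\leqslant C\delta\,\mathrm{Area}(S_\Pi).\tag{3.3}$$

**Proof:** Given a transverse-traceless tensor $k$, define its curl in an oriented orthonormal frame by $b_{ij}:=\epsilon_{ipq}\nabla_pk_{qj}$. The trace of $b$ vanishes because $k$ is symmetric. Its antisymmetric part is dual to a multiple of $\mathrm{div}(k)-d\,\mathrm{tr}(k)$, and so vanishes too. Its divergence is $\frac12\epsilon_{ipq}[\nabla_i,\nabla_p]k_{qj}$, which is a sum of two curvature terms. One vanishes by the Bianchi identity. In constant curvature, the other is a multiple of $\epsilon_{jsq}k_{qs}=0$. Thus $b$ is transverse-traceless.

The space of smooth transverse-traceless tensors on a closed 3-manifold is infinite-dimensional (see [6]). Those with vanishing curl solve a system with injective symbol, so they form a finite-dimensional subspace. We may therefore choose $k$ with $b\neq0$.

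Let $\eta$ be the restriction of $k(\nu,\cdot)$ to $S_\Pi$. In an oriented orthonormal frame $(e_1,e_2,\nu)$,

$$b(\nu,\nu)=d\eta(e_1,e_2)-k(e_2,\nabla_{e_1}\nu)+k(e_1,\nabla_{e_2}\nu).$$

The first term integrates to zero, and the other two are $O(\delta)$. $\square$

**Proof of Theorem 3.1.1:** Set $T_s:=\mathrm{Id}+sb$ and $h_s:=h_{T_s}$. Letting $\varepsilon$ tend to $0$ in (3.2) and (3.3) yields $A(h_s)\geqslant1$. Since $\mathrm{tr}(T_s)=3$, we have $\det(T_s)\leqslant1$, with strict inequality wherever $sb\neq0$. Hence $V(h_s)<1$. $\square$

**3.3 - Tubes.** The second construction uses wide, short solid tori, in the manner of known examples of systolic freedom (c.f. [3]). What we need in addition is a bound that is linear in the Euler characteristic. Given a finite set $\Lambda$ of primitive closed geodesics of $M$, let $n(\Pi,\Lambda)$ be the number of their lifts to $M_\Pi$ which are lines joining the two ends.

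**Lemma 3.3.1**

*There are $\Lambda$ and $a>0$ such that $n(\Pi,\Lambda)\geqslant a\,\mathrm{Area}(S_\Pi)$ for all $\Pi\in\mathrm{QF}(\varepsilon)$.*

**Proof:** Periodic vectors are dense, so we may choose $\Lambda$ with unit tangent vectors $1/100$-dense in the unit tangent bundle. Let $\tilde S\subseteq\mathbb H^3$ be the lift of $S_\Pi$, and choose $x\in\tilde S$. Some unit-speed lift $\ell$ of an element of $\Lambda$ has $\ell'(0)$ within $1/100$ of the normal to $\tilde S$ at $x$.

Set $\tau:=t\circ\ell$. Then $|\tau(0)|\leqslant1/100$ and $\tau'(0)\geqslant9/10$. By (2.1), $|\tau''|\leqslant1/50$ where $|\tau|\leqslant1/100$, and $\tau\tau''\geqslant0$ elsewhere. It follows that $\tau'\geqslant1/2$ everywhere. Thus $\ell$ projects to a line joining the two ends, and it crosses $\tilde S$ exactly once. The crossing point is within $3/100$ of $x$. Since projection onto $\tilde S$ is $2$-Lipschitz, it is also within intrinsic distance $1$ of $x$.

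Hence $S_\Pi$ is covered by at most $n(\Pi,\Lambda)$ intrinsic unit balls. These have uniformly bounded area, because $S_\Pi$ has curvature at least $-2$. $\square$

**Proof of Theorem 3.1.2:** Homotope the elements of $\Lambda$ to disjoint, embedded loops, and choose disjoint, closed tubular neighbourhoods $\mathbb S^1\times D_i$. Give each a product metric in which $D_i$ has area $R/a$. Take the circle factors so short that the total volume of the tubes is less than $V_0/2$. Extend this metric to $M$, and shrink it conformally outside the tubes, to obtain a smooth metric $h$ with $V(h)\leqslant1$.

Let $f$ be a smooth map inducing $\Pi$. The image of its lift to $M_\Pi$ separates the two ends. Suppose that the $i$-th element of $\Lambda$ has $n_i$ lifts joining the ends. The same then holds for $\mathbb S^1\times\{z\}$ for each $z\in D_i$, so this circle has at least $n_i$ preimages under $f$. Projection onto $D_i$ is $1$-Lipschitz, and the area formula gives

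$$\mathrm{Area}_h(f)\geqslant\frac Ra\,n(\Pi,\Lambda)\geqslant R\,\mathrm{Area}(S_\Pi).$$

Letting $\varepsilon$ tend to $0$ yields $A(h)\geqslant R$. $\square$

**Proof of Theorem 1.1.1:** Assertion (1) follows from (2.3) on rescaling the metrics of Theorem 3.1.1. For (2), note that $V^{2/3}/A$ is continuous and positive on the connected space of metrics. It takes arbitrarily small values by Theorem 3.1.2. It takes arbitrarily large values by (2.4), on choosing $\phi$ with $L^1$ norm much smaller than its $L^{3/2}$ norm. $\square$

## 4 - Families of half-spaces.

**4.1 - Overview.** Let $\mathcal P$ be the space of oriented, totally geodesic planes in $\mathbb H^3$. For $P\in\mathcal P$, let $t_P$ be the signed distance to $P$, so that

$$\mathrm{Hess}(t_P)=\tanh(t_P)\,(h_0-dt_P\otimes dt_P).\tag{4.1}$$

For any $y\in\mathbb H^3$, the map $P\mapsto(t,\omega):=(t_P(y),\nabla t_P(y))$ identifies $\mathcal P$ with $\mathbb R\times\mathbb S^2$. In these coordinates, the invariant measure on $\mathcal P$ is

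$$dP=\cosh^2(t)\,dt\,d\omega,\tag{4.2}$$

where $d\omega$ is the uniform probability measure. Let $u_0(P,x)$ be the indicator function of $\{t_P(x)>0\}$.

Fix a metric $h_1$ on $M$ and a constant $\kappa$ with $h_0\leqslant\kappa h_1$. We use the same symbols for metrics and measures on $M$ and for their lifts to $\mathbb H^3$. A *test form* is a family $(\alpha_P)_{P\in\mathcal P}$ of 2-forms on $\mathbb H^3$ which is smooth and compactly supported in $\mathcal P\times\mathbb H^3$.

**Definition 4.1.1**

*A finite, positive Borel measure $\sigma$ on $M$ is admissible when there is a $\Gamma$-invariant function $u\in L^\infty(\mathcal P\times\mathbb H^3)$, with $0\leqslant u\leqslant1$, such that*

$$\int_M\int_{\mathcal P}|u-u_0|\,dP\,d\mathrm{Vol}\leqslant V_0+\kappa\,\sigma(M),\tag{4.3}$$

*and, for every test form $\alpha$,*

$$\int_{\mathcal P}\int_{\mathbb H^3}u(P,\cdot)\,d\alpha_P\,dP\leqslant\int_{\mathbb H^3}\sup_P|\alpha_P|_{h_1}\,d\sigma.\tag{4.4}$$

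*The set of admissible measures is denoted by $\mathcal K$.*

Here $u(P,\cdot)$ plays the part of a deformed half-space, and (4.4) says that $\sigma$ dominates the total $h_1$-area of the boundaries of these half-spaces.

The set $\mathcal K$ is convex, and is preserved by adding positive measures. It is also weakly closed. Indeed, along a convergent sequence of measures, the functions $u$ subconverge weakly-$*$. Condition (4.4) passes to the limit, and the left-hand side of (4.3) is lower semicontinuous.

The two results of this section are the following.

**Theorem 4.1.2**

*For every smooth, positive function $\phi$, there is $\sigma\in\mathcal K$ such that*

$$\int_M\phi\,d\sigma=V_0\,A_{\mathrm{eq}}(\phi h_1).\tag{4.5}$$

**Theorem 4.1.3**

*Let $c$ be the conformal class of $h_1$. If $D\,d\mathrm{Vol}_{h_1}\in\mathcal K$, then*

$$\int_MD^3\,d\mathrm{Vol}_{h_1}\geqslant V_0\,\mathrm I(c).\tag{4.6}$$

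We prove the first in Section 4.2 and the second in Section 4.4.

**4.2 - Limits of surfaces.** Counting measures of nearly Fuchsian surfaces converge to measures on $\mathcal P$, as in Labourie's account [13] of [7]. We carry the separating sets along with them.

**Proof of Theorem 4.1.2:** Choose $\varepsilon_m\to0$, $\Pi_m\in\mathrm{QF}_{\mathrm{eq}}(\varepsilon_m)$, and smooth maps $f_m$ inducing $\Pi_m$, such that

$$\mathrm{Area}_{\phi h_1}(f_m)/\mathrm{Area}(S_m)\to A_{\mathrm{eq}}(\phi h_1),$$

where $S_m:=S_{\Pi_m}$. Let $\sigma_m$ be $V_0/\mathrm{Area}(S_m)$ times the push-forward to $M$ of the $h_1$-area measure of $f_m$. These measures have bounded mass, so we may assume that they converge to some $\sigma$. This measure satisfies (4.5), and it remains to show that it is admissible.

Let $\mathcal O_m$ be the set of oriented lifts of $S_m$ to $\mathbb H^3$, indexed by $\Gamma/\Pi_m\times\{\pm\}$. Give each the weight $w_m:=V_0/2\mathrm{Area}(S_m)$. Fix $o\in\mathbb H^3$. To each $O\in\mathcal O_m$, we associate

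- its signed distance function $t_O$;
- its oriented tangent plane $P_O$ at the point closest to $o$; and
- the corresponding lift $W_O$ of the set given by Lemma 2.3.1 for $f_m$, or of its complement when the orientation is negative.

Note that $t_O(o)=t_{P_O}(o)$. The lifts meeting a given compact set thus have $P_O$ in a compact subset of $\mathcal P$. Since $\delta(\varepsilon_m)\to0$,

$$t_O-t_{P_O}\to0\quad\text{in }C^1_{\mathrm{loc}},\tag{4.7}$$

uniformly for $P_O$ in compact sets. In particular, for each fixed $\gamma\in\Gamma$, the distance from $P_{\gamma O}$ to $\gamma P_O$ tends to $0$ with the same uniformity.

We claim that $\lambda_m:=w_m\sum_O\delta_{P_O}$ converges vaguely to $dP$. Let $\zeta$ be continuous and compactly supported on the unit tangent bundle of $\mathbb H^3$, and let $\bar\zeta(P)$ be its integral over the unit normals of $P$. By equidistribution and (4.2),

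$$w_m\sum_O\int_O\zeta(\nu)\,d\mathrm{Area}\to\int_{\mathbb H^3}\int_{\mathbb S^2}\zeta\,d\omega\,d\mathrm{Vol}=\int_{\mathcal P}\bar\zeta\,dP.$$

By (4.7), each integral on the left is $\bar\zeta(P_O)+o(1)$. Taking $\zeta\geqslant0$ shows that $(\lambda_m)$ is locally bounded, and it follows that $\int\bar\zeta\,d\lambda_m\to\int\bar\zeta\,dP$ for all $\zeta$. Every continuous, compactly supported function on $\mathcal P$ has the form $\bar\zeta$, which proves the claim.

Consider now the measures

$$w_m\sum_O\delta_{P_O}\otimes1_{W_O}d\mathrm{Vol}\leqslant\lambda_m\otimes d\mathrm{Vol}.$$

A subsequence converges vaguely to $u\,dP\,d\mathrm{Vol}$ for some $0\leqslant u\leqslant1$. The observation following (4.7) shows that $u$ is $\Gamma$-invariant. For a test form $\alpha$, Stokes' theorem and Lemma 2.3.1(1) give

$$w_m\sum_O\int_{W_O}d\alpha_{P_O}\leqslant\int_{\mathbb H^3}\sup_P|\alpha_P|_{h_1}\,d\sigma_m,$$

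and (4.4) follows in the limit.

Finally, let $\Delta$ be a compact fundamental polyhedron of $\Gamma$. By Lemma 2.3.1(2),

$$w_m\sum_O\int_\Delta\big|1_{W_O}-1_{\{t_O>0\}}\big|\,d\mathrm{Vol}\leqslant V_0+\kappa\,\sigma_m(M).$$

By (4.7), the signed measures $w_m\sum_O\delta_{P_O}\otimes(1_{W_O}-1_{\{t_O>0\}})\,d\mathrm{Vol}$ converge vaguely to $(u-u_0)\,dP\,d\mathrm{Vol}$. Lower semicontinuity of total variation on $\mathcal P\times\mathrm{Int}(\Delta)$ gives (4.3). $\square$

**4.3 - Barycentres.** The next construction is modelled on the barycentre maps of Douady–Earle [8] and Besson–Courtois–Gallot [4], with distances to planes in place of Busemann functions.

Let $\mathcal V$ be the set of measurable functions $v:\mathcal P\to[0,1]$, up to null sets, such that $v-u_0(\cdot,y)$ is integrable. This condition is independent of $y$, since the planes separating two given points form a relatively compact set. For $v\in\mathcal V$, define a vector field on $\mathbb H^3$ by

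$$Z_v(y):=\int_{\mathcal P}\big(u_0(P,y)-v(P)\big)\nabla t_P(y)\,dP.\tag{4.8}$$

**Lemma & Definition 4.3.1**

*$Z_v$ is smooth, $\nabla Z_v$ is symmetric, and*

$$\nabla Z_v\geqslant\tfrac13\mathrm{Id}.\tag{4.9}$$

*In particular, $Z_v$ has a unique zero, which we denote by $\mathrm{bar}(v)$.*

**Proof:** Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,\infty[$. By (4.2) and rotational symmetry, the integral of $(u_0(P,y)-\theta(t_P(y)))\nabla t_P(y)$ over $\mathcal P$ vanishes. Hence

$$Z_v=\int_{\mathcal P}\big(\theta(t_P)-v(P)\big)\nabla t_P\,dP.$$

Each covariant derivative of $\nabla t_P$ is bounded uniformly in $P$. We may therefore differentiate under the integral any number of times. Viewing $\nabla Z_v$ as a bilinear form, we obtain

$$\nabla Z_v=\int_{\mathcal P}\Big[\theta'(t_P)\,dt_P\otimes dt_P+\big(\theta(t_P)-u_0\big)\mathrm{Hess}(t_P)\Big]dP+\int_{\mathcal P}(u_0-v)\,\mathrm{Hess}(t_P)\,dP.$$

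The mean of $\omega\otimes\omega$ over $\mathbb S^2$ is $h_0/3$. By (4.1), (4.2) and integration by parts, the first integral is $h_0/3$ multiplied by

$$\int_{\mathbb R}\Big[\theta'(t)\cosh^2t+2\big(\theta(t)-1_{\{t>0\}}\big)\sinh t\cosh t\Big]dt=1.$$

Since $0\leqslant v\leqslant1$, we have $(u_0-v)t_P\geqslant0$. By (4.1), the second integral is positive semi-definite, and (4.9) follows. Thus $Z_v$ is the gradient of a uniformly convex function on $\mathbb H^3$, and so has exactly one zero. $\square$

The derivative of the barycentre is controlled in the norm $\|\cdot\|_1$, which was used in another context by Bonsante–Mondello–Schlenker in [5].

**Lemma 4.3.2**

*Let $u:\mathcal P\times\mathbb H^3\to[0,1]$ be $\Gamma$-invariant. Suppose that $x\mapsto u(\cdot,x)-u_0(\cdot,o)$ is a smooth map into $L^1(\mathcal P)$. Then $x\mapsto\mathrm{bar}(u(\cdot,x))$ descends to a smooth map $F:(M,h_1)\to(M,h_0)$, homotopic to the identity, and*

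$$\tfrac13\|dF(x)\|_1\leqslant\int_{\mathcal P}|d_xu(P,x)|_{h_1}\,dP.\tag{4.10}$$

**Proof:** Smoothness follows from (4.9) and the implicit function theorem. The map commutes with $\Gamma$, so it descends to a map homotopic to the identity. Differentiating the identity $Z_{u(\cdot,x)}(F(x))=0$ yields

$$\nabla Z\circ dF(x)=\int_{\mathcal P}\nabla t_P(F(x))\otimes d_xu(P,x)\,dP.$$

The integrand has rank at most one, and its $\|\cdot\|_1$-norm is $|d_xu(P,x)|_{h_1}$. By (4.9), the inverse of $\nabla Z$ has operator norm at most $3$. Since $\|\cdot\|_1$ is a norm satisfying $\|BB'\|_1\leqslant\|B\|_{\mathrm{op}}\|B'\|_1$, this gives (4.10). $\square$

**4.4 - Smoothing.** To apply Lemma 4.3.2, we average over diffeomorphisms close to the identity.

**Proof of Theorem 4.1.3:** We may assume that $D\in L^3$. Let $u$ be as in Definition 4.1.1. Choose vector fields $X_1,\dots,X_N$ spanning every tangent space of $M$. For $z\in\mathbb R^N$, let $\psi_z$ be the composition of their flows for times $z_1,\dots,z_N$, lifted to $\mathbb H^3$. Let $\rho_r$ be a smooth probability density supported in the ball of radius $r$ about $0$ in $\mathbb R^N$, and define

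$$u_r(P,x):=\int u(P,\psi_z(x))\,\rho_r(z)\,dz.$$

For small $z$, the map $z\mapsto\psi_z(x)$ is a submersion. For small $r$, $u_r(P,\cdot)$ is therefore obtained from $u(P,\cdot)$ by integration against a smooth kernel supported near the diagonal. Together with (4.3), this shows that $u_r$ satisfies the hypotheses of Lemma 4.3.2. Let $F_r$ be the resulting map.

For $|z|\leqslant r$, $\psi_z$ is $(1+O(r))$-bilipschitz for $h_1$. Apply (4.4) to $(\psi_z^{-1})^*\alpha$ and average over $z$. This shows that, for a suitable $C$, $u_r$ satisfies (4.4) with $\sigma$ replaced by $D_r\,d\mathrm{Vol}_{h_1}$, where

$$D_r(x):=(1+Cr)\int D(\psi_z(x))\,\rho_r(z)\,dz.$$

Now integrate by parts in that inequality, and take the supremum over test forms with $|\alpha_P|_{h_1}\leqslant\zeta$, where $\zeta\geqslant0$ is any smooth, compactly supported function on $\mathbb H^3$. We obtain

$$\int_{\mathcal P}|d_xu_r(P,x)|_{h_1}\,dP\leqslant D_r(x)$$

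for almost every $x$. By (4.10) and Minkowski's inequality,

$$V_0\,\mathrm I(c)\leqslant\int_M\Big(\frac{\|dF_r\|_1}3\Big)^3d\mathrm{Vol}_{h_1}\leqslant\int_MD_r^3\,d\mathrm{Vol}_{h_1}\leqslant(1+O(r))\int_MD^3\,d\mathrm{Vol}_{h_1}.$$

The result follows as $r$ tends to $0$. $\square$

## 5 - Conformal classes.

**5.1 - Duality.** Fix a conformal class $c$ and a metric $h_1\in c$. In this section, $L^p$ norms are taken with respect to $d\mathrm{Vol}_{h_1}$. The following separation argument is of a kind familiar from the theory of extremal length (c.f. [9]).

**Lemma 5.1.1**

*For every $0<r<(V_0\,\mathrm I(c))^{1/3}$, there is $h\in c$ such that*

$$A_{\mathrm{eq}}(h)>r\,V_0^{-1/3}\,V(h)^{2/3}.\tag{5.1}$$

**Proof:** The set $\mathcal B:=\{D\,d\mathrm{Vol}_{h_1}\mid\|D\|_{L^3}\leqslant r\}$ is convex and weakly-$*$ compact in the dual of $C(M)$. The set $\mathcal K$ is convex and closed. It is non-empty by Theorem 4.1.2, and disjoint from $\mathcal B$ by Theorem 4.1.3. The Hahn–Banach theorem thus provides $\phi\in C(M)$ such that

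$$\inf_{\sigma\in\mathcal K}\int_M\phi\,d\sigma>\sup_{\sigma\in\mathcal B}\int_M\phi\,d\sigma=r\|\phi\|_{L^{3/2}}.$$

Since $\mathcal K$ is preserved by adding positive measures, $\phi$ is non-negative. The strict inequality persists when $\phi$ is replaced by a slightly larger function, so we may take $\phi$ to be smooth and positive. For $h:=\phi h_1$, Theorem 4.1.2 gives

$$V_0\,A_{\mathrm{eq}}(h)>r\|\phi\|_{L^{3/2}}=r\,\mathrm{Vol}(h)^{2/3},$$

which is (5.1). $\square$

**5.2 - Rigidity.** We use three classical facts in dimension $3$.

(1) If three sequences of functions converge weakly in $W^{1,3}_{\mathrm{loc}}$, then their jacobians converge as distributions (see [20]).

(2) A non-constant, quasiregular $W^{1,3}$ map between closed, oriented riemannian 3-manifolds is continuous, open and discrete, with positive local degree everywhere (Reshetnyak's theorem, see [20]).

(3) A $1$-quasiconformal homeomorphism between smooth riemannian 3-manifolds is a smooth conformal diffeomorphism (see [14] and [15]).

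**Lemma 5.2.1**

*$\mathrm I(c)\geqslant1$. If equality holds, then $F^*h_0\in c$ for some diffeomorphism $F$ of $M$.*

**Proof:** By the inequality of arithmetic and geometric means,

$$\det(B)\leqslant(\|B\|_1/3)^3.\tag{5.2}$$

Equality holds only when $B$ is a non-negative multiple of an orientation-preserving isometry. Maps homotopic to the identity have degree $1$, so $\mathrm I(c)\geqslant1$.

Suppose that $\mathrm I(c)=1$. Let $(F_m)$ be a minimizing sequence in (1.4), with lifts $\tilde F_m$ commuting with $\Gamma$. Embed $(M,h_0)$ isometrically in a euclidean space with coordinates $y^i$. As $(dF_m)$ is bounded in $L^3$, we may assume that $(F_m)$ converges weakly in $W^{1,3}$ to some map $F$ into $M$.

We first control the lifts. Let $U\subseteq\mathbb H^3$ be a ball containing a fundamental domain and its translates by a finite generating set. The Poincaré inequality gives points $p_m$ such that $\int_Ud(\tilde F_m,p_m)$ is bounded. By equivariance, each generator moves $p_m$ a bounded distance. Since $\Gamma$ fixes no point at infinity, $(p_m)$ is bounded. By Rellich's theorem, we may thus assume that $(\tilde F_m)$ converges almost everywhere to a lift $\tilde F$ of $F$ which commutes with $\Gamma$.

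We next show that no degree is lost in the limit. Contracting the volume form of $\mathbb H^3$ with half the gradient of a Busemann function gives a primitive of this form which is bounded together with its derivative. Write this primitive as $\sum a_{ij}\,dy^i\wedge dy^j$, where the $a_{ij}$ are smooth functions on $\mathbb H^3$, bounded together with their derivatives. Then

$$\tilde F_m^*d\mathrm{Vol}=\sum d(a_{ij}\circ\tilde F_m)\wedge d(y^i\circ\tilde F_m)\wedge d(y^j\circ\tilde F_m).$$

The functions on the right converge weakly in $W^{1,3}_{\mathrm{loc}}$ to the corresponding functions of $\tilde F$. By Fact (1) and a partition of unity,

$$\int_M\det(dF)\,d\mathrm{Vol}_{h_1}=V_0.$$

On the other hand, the integrand of (1.4) is convex in $dF$, so that

$$\int_M(\|dF\|_1/3)^3\,d\mathrm{Vol}_{h_1}\leqslant V_0.$$

Thus $dF$ realizes equality in (5.2) almost everywhere, and $F$ is non-constant and $1$-quasiregular. By Fact (2), it is continuous, open and discrete, with positive local degrees. Its degree is $1$, so it is a homeomorphism. The result now follows from Fact (3). $\square$

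**5.3 - Proofs of the main results.**

**Proof of Theorem 1.2.2:** By (2.3) and Lemma 5.1.1, $\mathrm Y(c)<2V_0^{1/3}/r$ for every $0<r<(V_0\,\mathrm I(c))^{1/3}$. This proves (1.5). The remaining assertions are those of Lemma 5.2.1. $\square$

**Proof of Theorem 1.2.1:** By Theorem 1.2.2, $\mathrm Y(c)\leqslant2$, and the inequality is strict unless $c$ contains a hyperbolic metric. Suppose that it contains one. By Mostow rigidity, this metric is the pull-back of $h_0$ by a diffeomorphism homotopic to the identity. Such diffeomorphisms preserve volume and every $\mathrm{Area}_h(\Pi)$, so we may assume that $h_0\in c$. By Lemmas 2.2.1 and 2.2.2, every $h\in c$ of volume $V_0$ then satisfies $\mathrm{Ent}_{\mathrm{eq}}(h)\geqslant2$, with equality exactly when $h=h_0$. $\square$

**Remark 5.3.1.** When $M$ contains no closed, immersed, totally geodesic surface, Theorem 1.2.1 is a statement about $\mathrm{Ent}$ itself. In general, equidistribution cannot be omitted. Suppose that $M$ contains a closed, orientable, embedded, totally geodesic surface $\Sigma$. Choose $h_1$ so that a neighbourhood of $\Sigma$ is isometric to the product $\Sigma\times[0,L]$. Averaging over the slices and applying Hölder's inequality gives, for every $h$ conformal to $h_1$,

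$$2\pi|\chi(\Sigma)|\,A(h)\leqslant L^{-2/3}\,\mathrm{Area}(\Sigma)^{1/3}\,\mathrm{Vol}(h)^{2/3}.$$

The infimum of $\mathrm{Ent}$ at volume $V_0$ over this conformal class therefore tends to infinity with $L$.

## A - Notation.

| Object | Description |
|---|---|
| $\mathrm{QF}(\varepsilon)$, $\mathrm{QF}_{\mathrm{eq}}(\varepsilon)$ | Nearly Fuchsian classes, and the nearly equidistributed ones |
| $\mathrm{Ent}$, $\mathrm{Ent}_{\mathrm{eq}}$ | The corresponding entropies |
| $A$, $A_{\mathrm{eq}}$, $V$ | Area and volume ratios, see (2.2) |
| $\mathrm Y(c)$, $\mathrm I(c)$ | Conformal invariants, see (1.2) and (1.4) |
| $S_\Pi$, $t$ | The minimal surface in $M_\Pi$ and its signed distance function |
| $\mathcal P$, $t_P$, $u_0$ | Oriented planes, their signed distances and their half-spaces |
| $\mathcal K$ | Admissible measures |
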